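\documentclass[12pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{observation}{Observation}
\def\cost{\mathrm{cost}}
\def\val{\mathrm{val}}
\def\ecc{\mathrm{ecc}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}

\begin{document}

\title{Tight Bounds for Radius-Optimally Augmenting Paths and Trees with $k$ Edges in a Metric Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
Let $T$ be a tree of $n$ vertices in a metric space. We study how to add $k$ edges to $T$ so that the radius becomes as small as possible. Linear time was known to suffice for a path and $k=1$. When the center must be a vertex, we give an algorithm with expected time $O(nk\log(2n/k))$ and prove it optimal for every $1\le k\le n$; for $k\ge2$ it is optimal even on paths. When the center may lie inside an edge, we give an optimal $O(n^2)$ time algorithm for $k=2$ and an $O(n^4\log n)$ time algorithm for every fixed $k$ (for all $k$ on paths). Under the hyperclique hypothesis, the exponent $4$ is optimal on paths for every sufficiently large constant $k$.
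\end{abstract}

\section{Introduction}

This paper is about adding $k$ edges to a path, or more generally a tree, in a metric space in order to minimize the radius.

Let $T$ be a tree whose vertex set $V$ consists of $n\ge2$ points of a metric space. The distance $|uv|$ between two vertices can be queried in $O(1)$ time, and an edge $e(u,v)$ has length $|uv|$. Given $k\in[1,n]$, we may add at most $k$ new edges, called {\em shortcuts}. We seek the shortcuts and a {\em center} in the resulting graph that minimize the largest shortest path length from the center to a vertex. This length, the {\em radius}, is also to be reported. In the {\em continuous} problem the center is any point of any edge, old or new. In the {\em discrete} problem it is a vertex.

Johnson and Wang~\cite{JW} solved the continuous problem in $O(n)$ time when $T$ is a path and $k=1$. We remove both restrictions and obtain the following bounds.

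\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
Problem & Algorithm for trees & Lower bound\\ \hline
discrete, $k=1$ & $O(n\log n)$ expected (also \cite{GS}) & $\Omega(n\log n)$, algebraic model\\
discrete, $2\le k\le n$ & $O(nk\log(2n/k))$ expected & $\Omega(nk\log(2n/k))$ queries\\
continuous, $k=2$ & $O(n^2)$ & $\Omega(n^2)$ queries\\
continuous, fixed $k\ge3$ & $O(n^4\log n)$ & as hard as negative triangle\\
continuous, fixed $k\ge1329$ & $O(n^4\log n)$ & $n^{4-o(1)}$, conditional
\end{tabular}
\end{center}

All lower bounds except the first hold on paths. The query bounds are unconditional and allow randomization. In particular, linear time is impossible for paths as soon as $k=2$, in both versions. The last bound assumes the hyperclique hypothesis~\cite{LVW}, stated in Section~\ref{sec:hard}. For unrestricted $k$, our continuous algorithm takes $O(n^4\log n)$ time on paths and $O(n^4k\log(2n/k))$ time on trees. We do not determine the exponent of the continuous problem for $3\le k\le1328$, and we have not tried to optimize this constant.

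\subsection{Related Work}

For one shortcut, Wang and Zhao~\cite{WZ} solved the discrete problem on paths in linear time. Gudmundsson and Sha~\cite{GS} treated trees, in linear time for the continuous problem and in $O(n\log n)$ expected time for the discrete one. Our first lower bound shows that this logarithmic factor is necessary.

The closest work on several shortcuts is by Gudmundsson, Sha, and Yao~\cite{GSY}, for vertex centers. For general metric graphs they gave a $3$-approximation and showed that a ratio below $5/3$ is NP-hard. For trees they gave two exact polynomial time algorithms. We know of no earlier subquadratic exact algorithm for $k\ge2$, even on paths, and of no earlier work on the continuous problem with $k\ge2$.

For the diameter, one optimal shortcut for a tree can be found in $O(n\log n)$ time~\cite{Bilo}. Bil\`o et al.~\cite{BGLP} proved that three shortcuts require $\Omega(n^2)$ queries on trees, by hiding one short distance among many. Our quadratic bound uses the same principle.

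\subsection{Our Approach}

Every shortcut can be redirected to start at the center, or at an end of the edge containing it. For vertex centers this idea appears in~\cite{WZ,GSY}. The task then becomes one of covering $T$ by balls whose radii form a Lipschitz function. Such a cover can be found by the bottom-up greedy method familiar from the $k$-center problem~\cite{KH}. Our main algorithmic step is to run this method in $O(k\log(2n/k))$ time, for a radius function that is not known during preprocessing. The method changes its state in an essential way only $O(k)$ times, and one value of the function tells whether a whole cluster of the tree can be skipped.

For the lower bounds, we build paths with many candidate centers, each of which sees a slightly different covering problem. In the continuous case, the position of the center along its edge encodes two further indices, and this accounts for the exponent $4$.

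\paragraph{Outline.} Section~\ref{sec:pre} reduces both problems to covering. Sections~\ref{sec:disc} and~\ref{sec:cont} give the algorithms, and Section~\ref{sec:lb} gives the lower bounds.

\section{Preliminaries}\label{sec:pre}

Let $d(u,v)$ be the distance in $T$, so that $|uv|\le d(u,v)$. The {\em ball} $B(u,s)$ is $\{v\in V: d(u,v)\le s\}$. A function $\rho$ on $V$ is {\em Lipschitz} if $|\rho(u)-\rho(v)|\le d(u,v)$ for all $u,v$. We then write $B_\rho(u)=B(u,\rho(u))$.

\begin{observation}\label{obs:lip}
If $v\in B_\rho(u)$ and $w$ is on the path of $T$ from $u$ to $v$, then $v\in B_\rho(w)$. In particular, $\rho(v)\ge0$.
\end{observation}
\begin{proof}
We have $\rho(w)\ge\rho(u)-d(u,w)\ge d(w,v)$. \qed
\end{proof}

To a tuple $(a,b,\alpha,\beta)$ of two vertices and two reals we associate the Lipschitz function and the number
\[
\rho(u)=\max\{\alpha-|au|,\ \beta-|bu|\},\qquad
\Phi=\max\{\alpha,\ \beta,\ (\alpha+\beta+|ab|)/2\}.
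\]
Let $k'=k$ if $a=b$ or $e(a,b)$ is an edge of $T$, and $k'=k-1$ otherwise. The tuple is {\em feasible} if there is a set $U$ of at most $k'$ vertices such that the balls $B_\rho(u)$, $u\in U\cup\{a,b\}$, cover $V$. We call $a$, $b$, and their balls {\em free}, and the others {\em paid}. A paid ball $B_\rho(u)$ {\em belongs to} $a$ if $\rho(u)=\alpha-|au|$, and to $b$ otherwise.

\begin{lemma}\label{lem:cover}
\begin{enumerate}
\item A feasible tuple gives a solution of radius at most $\Phi$ with its center on $e(a,b)$ (at $a$, if $a=b$).
\item Suppose that, after adding at most $k$ shortcuts, all vertices are within distance $r$ of a point $c$ on an edge $e(a,b)$. Then some tuple $(a,b,\alpha,\beta)$ is feasible and satisfies
\begin{equation}\label{eq:tight}
0\le\alpha,\beta\le r,\qquad \alpha+\beta+|ab|=2r,\qquad \rho(a)=\alpha,\qquad\rho(b)=\beta.
\end{equation}
If $c$ is a vertex, then $(c,c,r,r)$ is also feasible.
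\end{enumerate}
\end{lemma}
\begin{proof}
For the first part, add $e(a,b)$ if necessary and join each $u\in U$ to the vertex to which its ball belongs. Put the center on $e(a,b)$ at distance $t=\min\{|ab|,\Phi-\alpha\}$ from $a$. Then $t+\alpha\le\Phi$ and $|ab|-t+\beta\le\Phi$. So each $u\in U\cup\{a,b\}$ is within $\Phi-\rho(u)$ of the center.

For the second part, let $c$ be at distance $t$ from $a$ along the edge, and set $\alpha=r-t$ and $\beta=r-|ab|+t$. Let $\delta(u)$ be the distance from $c$ to $u$ in the augmented graph. The triangle inequality gives $\delta(a)=t$, $\delta(b)=|ab|-t$, and $\delta(u)\ge r-\rho(u)$. Since $|\alpha-\beta|\le|ab|$, we get~\eqref{eq:tight}. From each shortcut other than $e(a,b)$, put an endpoint with the larger $\delta$ into $U$. A shortest path from $c$ to a vertex $v$ ends with a possibly empty path of $T$ that starts at some $u\in U\cup\{a,b\}$. Hence $d(u,v)\le r-\delta(u)\le\rho(u)$. If $c$ is a vertex, the same argument works with $a=b=c$. \qed
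\end{proof}

\section{Our Algorithm for the Discrete Problem}\label{sec:disc}

Let $D=k\log(2n/k)$, and note that $D=\Omega(\log n)$. The algorithm rests on the following lemma, which is proved in Section~\ref{sec:test}.

\begin{lemma}\label{lem:test}
After $O(n\log n)$ time preprocessing, we can decide in $O(D)$ time whether a given tuple is feasible, and find the set $U$ if it is.
\end{lemma}

\subsection{The Algorithm for Lemma~\ref{lem:test}}\label{sec:test}

Replace each vertex of degree above three by a path of copies joined by edges of length zero. Copies have the same balls, so the covering problem is unchanged, and we may assume that $T$ has $O(n)$ vertices and maximum degree three. One copy of each of $a$ and $b$ is free.

\subsubsection{The greedy cover.}
Root $T$ at $a$. Let $T_u$ be the subtree of $u$ and $p(u)$ its parent. We process the vertices bottom-up. Let $W_u$ be the set of vertices of $T_u$ that lie in no ball of a selected proper descendant of $u$. We {\em select} $u$ if it is free or if $W_u\not\subseteq B_\rho(p(u))$.

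If $\rho(u)<0$, then $u$ lies in no ball by Observation~\ref{obs:lip}. So $u$ is selected, and at that moment we reject the tuple. Until this happens, $W_u\subseteq B_\rho(u)$ holds by induction. Indeed, a vertex $v\in W_u\setminus\{u\}$ lies in $W_{u'}$ for a child $u'$. By induction $u'$ cannot have been selected, and so $v\in B_\rho(u)$. Thus, once $u$ is selected, the selected vertices of $T_u$ cover $T_u$.

\begin{lemma}
If the procedure does not reject, it covers $V$ with the fewest possible paid balls.
\end{lemma}
\begin{proof}
The root is selected, so $V$ is covered. For each selected paid vertex $u$, choose a witness $v_u\in W_u\setminus B_\rho(p(u))$. By Observation~\ref{obs:lip}, any ball containing $v_u$ is centered in $T_u$. As free vertices are selected, no free ball contains $v_u$.

Suppose $B_\rho(w)$ contains $v_u$ and $v_{u'}$ with $u\ne u'$. Then $w\in T_u\cap T_{u'}$, so we may assume that $u'$ is a proper descendant of $u$. Since $T_{u'}$ is covered by its own selected vertices, $v_u\notin T_{u'}$. The path from $w$ to $v_u$ therefore passes through $u'$, and $v_u\in B_\rho(u')$. This contradicts $v_u\in W_u$. Hence each witness needs its own paid ball. \qed
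\end{proof}

\subsubsection{States.}
The {\em reach} of a processed vertex $u$ is the maximum of $\rho(w)-d(w,u)$ over the selected $w\in T_u$ (with $\max\emptyset=-\infty$). If these vertices cover $T_u$, then $u$ has a {\em surplus}, equal to its reach. Otherwise $u$ has a {\em deficit}, equal to the largest distance from $u$ to a vertex of $T_u$ that they do not cover. By the triangle inequality, a deficit always exceeds the reach.

The state of $u$ follows from those of its children in $O(1)$ time. Let $s$ be the maximum of $s'-d(u',u)$ over the children $u'$ with a surplus $s'$. Let $h$ be the maximum of $0$ and of $h'+d(u',u)$ over the children $u'$ with a deficit $h'$. Children with a deficit contribute less than $h$ to the reach of $u$. So if $s\ge h$, then $W_u=\emptyset$ and $u$ has surplus $s$ unless it is selected. If $s<h$, then the farthest vertex of $W_u$ is at distance $h$, and $u$ has deficit $h$ unless it is selected. It is selected exactly when it is free, or $s<h$ and $h+d(u,p(u))>\rho(p(u))$. Its surplus is then $\rho(u)$, because $\rho$ is Lipschitz.

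Call a vertex {\em special} if it is selected, or if it has a deficit and one of its children has a surplus.

\begin{observation}\label{obs:special}
At any time, there are at most twice as many special vertices as selected ones.
\end{observation}
\begin{proof}
An unselected vertex with a surplus has a child with a surplus. So each special vertex with a deficit is, for some selected vertex, the lowest ancestor with a deficit. \qed
\end{proof}

\subsubsection{Clusters.}
We use a hierarchy in the style of Frederickson~\cite{Fred}, which does not depend on the root. A {\em cluster} is a single vertex, or a connected vertex set with at most two boundary edges. Starting from $V$, we split each cluster $C$ with $|C|>1$ as follows. Remove a centroid $x$ of $C$. If $C$ has two boundary edges, with endpoints $q$ and $q'$ in $C$, also remove the median $y$ of $x,q,q'$. The children of $C$ are the removed vertices and the remaining components.

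There are at most seven children, each of size at most $|C|/2$. They are clusters: this is clear if $C$ has at most one boundary edge, and otherwise it holds because each component of $C-y$ contains at most one of $x,q,q'$. Each cluster stores the adjacencies among its children, the largest distance within it from each boundary endpoint, and the distance between these endpoints. All this takes $O(n\log n)$ time.

Consider a cluster $C$ with $|C|>1$ and no free vertex. One boundary edge leads from its top vertex $t$ to $p(t)$. If there is another, it leads down to a vertex $z\notin C$, and we assume that the state of $z$ is known.

\begin{lemma}\label{lem:skip}
In $O(1)$ time we can either conclude that $C$ contains a special vertex, or conclude that it contains no selected vertex and compute the state of $t$.
\end{lemma}
\begin{proof}
Suppose first that $z$ has a deficit $h$ or does not exist. Let $h'$ be the maximum of $\max_{v\in C}d(t,v)$ and, if $z$ exists, $h+d(z,t)$. A vertex of $C$ covered from $T_z$ is at distance less than $h$ from $z$, and so less than $h+d(z,t)$ from $t$. Hence, if no vertex of $C$ is selected, then $t$ has deficit $h'$. If $h'+d(t,p(t))>\rho(p(t))$, this would force $t$ to be selected, so $C$ contains a selected vertex. Otherwise, $B_\rho(p(t))$ contains $W_u$ for every $u\in C$. Then $W_u\subseteq B_\rho(p(u))$ by Observation~\ref{obs:lip}, and no vertex of $C$ is selected.

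Now suppose that $z$ has a surplus $s$. If $s\ge\max_{v\in C}d(z,v)$, then $C\subseteq B_\rho(w)$ for a selected $w\in T_z$. For each ancestor $u\in C$ of $z$ we have $W_u=\emptyset$. For every other $u\in C$, Observation~\ref{obs:lip} gives $T_u\subseteq B_\rho(p(u))$. So no vertex of $C$ is selected, and $t$ has surplus $s-d(z,t)$. If $s$ is smaller, then either a vertex of $C$ is selected or $t$ has a deficit. In the latter case, the first vertex with a deficit on the path from $z$ to $t$ is special. \qed
\end{proof}

To test a tuple, we mark the $O(\log n)$ clusters that contain a free vertex and evaluate the cluster $V$ recursively. A single vertex is evaluated directly. An unmarked cluster is skipped if Lemma~\ref{lem:skip} yields the state of its top vertex. Any other cluster is {\em opened}, that is, its children are evaluated in bottom-up order with respect to $a$. We reject as soon as $k'+1$ paid vertices have been selected.

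Apart from the $O(\log n)$ clusters that are marked or unfinished when we stop, each opened cluster contains one of the special vertices processed so far. There are $O(k)$ such vertices by Observation~\ref{obs:special}. The clusters with size in $(|V|/2^{i+1},|V|/2^i]$ are pairwise disjoint. The number of opened clusters is therefore at most
\[
O(\log n)+\sum_{0\le i\le\log_2|V|}\min\{2^{i+1},O(k)\}=O(D).
\]
Each costs $O(1)$ time, and Lemma~\ref{lem:test} follows.

\subsection{Finding the Optimal Radius}

For a vertex $c$, let $r_c$ be the least $r$ for which $(c,c,r,r)$ is feasible. By Lemma~\ref{lem:cover}, we want $\min_c r_c$.

\begin{lemma}\label{lem:one}
For a given $c$, we can compute $r_c$ in $O(\min\{D^2,n\log^2n\})$ expected time.
\end{lemma}
\begin{proof}
Both methods maintain an interval $(r^-,r^+]$ containing $r_c$, initially $(-1,R]$ with $R$ the total length of $T$.

The first is parametric search~\cite{Meg}. The test uses $r$ only in $O(D)$ comparisons of linear functions of $r$. Simulate it with $r$ symbolic. Whenever the root of a comparison lies in $(r^-,r^+)$, test that root and shrink the interval. At the end the test has the same outcome throughout $(r^-,r^+)$, so $r_c=r^+$. This takes $O(D^2)$ time.

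The second uses a standard representation of tree distances by sums~\cite{MTZC}. The value $r_c$ has the form $|cu|+d(u,v)$. For each cluster $C$ and each vertex $x$ removed from it (or forming it, if $|C|=1$), sort the lists $\{|cu|+d(u,x):u\in C\}$ and $\{d(x,v):v\in C\}$. Considering the smallest cluster containing $u$ and $v$, we see that $r_c$ is a sum of two entries from one such pair of lists. The lists have total size $O(n\log n)$. A linear scan of them counts the sums in $(r^-,r^+)$ and picks one uniformly at random, which we test. After an expected $O(\log n)$ rounds no sum remains, and then $r_c=r^+$. \qed
\end{proof}

\paragraph{Summary.}
As in Chan's randomized technique~\cite{Chan}, we visit the vertices in random order and keep the best value $r$ found so far. For each vertex $c$ after the first, we decide whether $r_c<r$ by running the test at $r$ minus a symbolic infinitesimal. Only then do we compute $r_c$. For the $i$-th vertex this happens with probability at most $1/i$. Since $\min\{D^2,n\log^2n\}\le D\sqrt n\log n$, the expected total time is $O(nD+D\sqrt n\log^2n)=O(nD)$.

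\begin{theorem}\label{thm:disc}
For every $k\in[1,n]$, the discrete problem on trees is solvable by a Las Vegas algorithm in $O(nk\log(2n/k))$ expected time.
\end{theorem}

\paragraph{Remark.} Applying the first method of Lemma~\ref{lem:one} to every vertex gives a deterministic $O(nD^2)$ time algorithm.

\section{Our Algorithms for the Continuous Problem}\label{sec:cont}

By Lemma~\ref{lem:cover}, we need a feasible tuple with the smallest $\Phi$.

\subsection{Any Number of Shortcuts}

For each vertex $a$, sort the $n^2$ values $|au|+d(u,v)$ into a list $M_a$. Fix $a$ and $b$. Rounding $\alpha,\beta\ge0$ down to entries of $M_a$ and $M_b$ changes no ball, and both feasibility and $\Phi$ are monotone in $\alpha$ and $\beta$. Start with the smallest $\alpha\in M_a$ and the largest $\beta\in M_b$. If the tuple is feasible, record it and decrease $\beta$; otherwise increase $\alpha$. This walk has $O(n^2)$ steps and records every minimal feasible pair. Each step takes $O(D)$ time by Lemma~\ref{lem:test}.

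If $T$ is a path $v_1,\ldots,v_n$, we can remove the dependence on $k$. In $O(n^4)$ time, compute for all $a$ and $i\le j$ the thresholds
\[
\theta_a(i,j)=\min_u\big(|au|+\max\{d(u,v_i),d(u,v_j)\}\big),
\]
and sort them for each $a$. Give each index $i$ a weighted pointer. If $v_i$ is in a free ball whose last vertex is $v_j$, then $i$ points to $j+1$ with weight $0$. Otherwise it points to $j+1$ with weight $1$, where $j$ is the largest index with $\theta_a(i,j)\le\alpha$ or $\theta_b(i,j)\le\beta$. If there is no such $j$, it points to $i+1$ with weight $k+1$.

The pointers describe the greedy cover by intervals, so the tuple is feasible if and only if the pointer path from $1$ to $n+1$ has weight at most $k'$. During the walk, each threshold is crossed at most once and affects one pointer. The free balls change $O(n)$ times, and each time we reset all pointers. Dynamic trees~\cite{ST} support a pointer change or a path weight query in $O(\log n)$ time. So a walk takes $O(n^2\log n)$ time.

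\begin{theorem}\label{thm:cont}
The continuous problem is solvable in $O(n^4k\log(2n/k))$ time on trees and in $O(n^4\log n)$ time on paths.
\end{theorem}

\subsection{Two Shortcuts}

For a nonempty $Q\subseteq V$, let $\ecc(x,Q)=\max_{v\in Q}d(x,v)$. A {\em diametral pair} of $Q$ is a pair $p,q\in Q$ maximizing $d(p,q)$. We use the standard fact that, with $m$ the midpoint of the path from $p$ to $q$, every point $x$ of $T$ satisfies
\[
\ecc(x,Q)=\max\{d(x,p),d(x,q)\}=d(x,m)+d(p,q)/2.
\]
In particular, a diametral pair of $Q\cup Q'$ can be found among the four vertices of diametral pairs of $Q$ and $Q'$. Define
\begin{align*}
\cost_a(Q)&=\min_{x\in V}\big(|ax|+\ecc(x,Q)\big),\\
\val_a(\alpha,Q)&=\min_{x\in V}\max\big\{\alpha,\ \ecc(x,Q),\ (\alpha+|ax|+\ecc(x,Q))/2\big\},
\end{align*}
with $\cost_a(\emptyset)=0$ and $\val_a(\alpha,\emptyset)=\alpha$. Thus $\cost_a(Q)$ is the least $\alpha$ for which a ball $B(x,\alpha-|ax|)$ contains $Q$, and $\val_a(\alpha,Q)$ is the least $\Phi$ subject to $Q\subseteq B(b,\beta)$. Both are monotone in $Q$. Moving $x$ along an edge towards $m$, without passing it, decreases $\ecc(x,Q)$ by the edge length and increases $|ax|$ by at most that much. So both minima are attained at an endpoint of an edge containing $m$.

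In $O(n^2)$ time we compute all tree distances, the list of vertices sorted by distance from each vertex, and an edge containing the midpoint of each pair. The list of a vertex is obtained from that of a neighbor by splitting it into the two sides of their edge and merging. The pairs with midpoint on $e(x,y)$ are those with $p$ on the side of $x$, $q$ on the side of $y$, and $|d(p,x)-d(q,y)|\le|xy|$, and a scan lists them in $O(n)$ time plus their number. Each pair $p\ne q$ is listed once or twice. From now on, $\cost$ and $\val$ take $O(1)$ time given a diametral pair.

Fix a diametral pair $z_1,z_2$ of $V$.

\begin{observation}\label{obs:z}
A ball containing $z\in\{z_1,z_2\}$ equals $B(z,\lambda)$ for some $\lambda$.
\end{observation}
\begin{proof}
Let $z_1\in B(x,s)$. Root $T$ at $z_2$, so that $z_1$ is a deepest vertex. Let $y$ be the lowest common ancestor of $x$ and $z_1$, and let $\lambda=s-d(x,y)+d(z_1,y)\ge2d(z_1,y)$. Both $B(x,s)$ and $B(z_1,\lambda)$ contain $T_y$. Outside $T_y$, both consist of the vertices within $s-d(x,y)$ of $y$. \qed
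\end{proof}

\begin{lemma}\label{lem:diam}
Fix $a,z\in V$ and $V'\subseteq V$. After $O(n)$ further time, we can find in $O(1)$ time a diametral pair of $Q=V'\setminus(B(a,\alpha)\cup B(z,\lambda))$, or report that $Q$ is empty, given the two balls as prefixes of the sorted lists.
\end{lemma}
\begin{proof}
The {\em color} of a vertex is its nearest vertex on the path from $a$ to $z$. Let $g(u,v)=d(a,u)+d(z,v)-d(a,z)$. Then $d(u,v)\le\max\{g(u,v),g(v,u)\}$, with equality if the colors of $u$ and $v$ differ.

For each set $P=V'\setminus B(z,\lambda)$ we store up to four vertices: a vertex $p_1\in P$ farthest from $a$, a vertex $p_2\in P$ farthest from $a$ among those with a color different from that of $p_1$, and a diametral pair of the vertices of $P$ with the color of $p_1$. One scan by decreasing distance from $z$, keeping a diametral pair for each color, does this for all $\lambda$. For each set $P'=V'\setminus B(a,\alpha)$ we store $q_1$, $q_2$, and a pair in the same way, with $a$ and $z$ exchanged.

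Suppose that $Q=P\cap P'$ is not empty. Then $p_1,q_1\in Q$. It suffices to show that the stored vertices lying in $Q$ include a diametral pair. Let $u,v$ be a diametral pair of $Q$, named so that $d(u,v)\le g(u,v)$. If $p_1$ and $q_1$ differ in color, then $d(p_1,q_1)\ge g(p_1,q_1)\ge g(u,v)$. So let both have color $w$.

If $u$ has another color, then $d(a,p_2)\ge d(a,u)$, so $p_2\in Q$ and $d(p_2,q_1)\ge g(p_2,q_1)\ge g(u,v)$. If $v$ has another color, use $p_1$ and $q_2$. Finally, let $u$ and $v$ have color $w$. Among the vertices of color $w$, each of $P$ and $P'$ consists of those beyond some distance from $w$. These two sets are nested, so the stored pair of the smaller one is diametral for $Q$. \qed
\end{proof}

For $z\in\{z_1,z_2\}$ and $\alpha\ge0$, let $Z_a(\alpha)$ be the largest, possibly empty, ball centered at $z$ with $\cost_a$ at most $\alpha$. Let $L_a$ be the sorted list of the $2n$ values $d(a,v)$ and $\cost_a(B(z,d(z,v)))$, $v\in V$. It can be built in $O(n)$ time by merging. Rounding $\alpha$ down to $L_a$ changes neither $B(a,\alpha)$ nor $Z_a(\alpha)$.

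Our first candidate solution is $T$ itself. Suppose that it is not optimal, and take an optimal tuple with $a\ne b$ that satisfies~\eqref{eq:tight}. There are four configurations. In each we list candidates that are feasible by construction. Rounding the optimal $\alpha$ down to $L_a$, and in Case 2 also $\beta$ down to $L_b$, shows that one of the candidates is optimal.

\subsubsection{Case 1: $e(a,b)$ is a shortcut.}
By symmetry, the paid ball belongs to $a$. As $T$ is not optimal, $B(a,\alpha)\ne V$, so this ball misses some $z\in\{z_1,z_2\}$. We apply Observation~\ref{obs:z} to a ball of the cover containing $z$.

{\em Case 1.1: The paid ball contains $z$.} Then it is a subset of $Z_a(\alpha)$. For each $\alpha\in L_a$ we take the candidate $\val_a(\alpha,V\setminus(B(a,\alpha)\cup Z_a(\alpha)))$.

{\em Case 1.2: $B(b,\beta)$ contains $z$.} For each ball $Z$ centered at $z$ we take the candidate $\val_a(\alpha_Z,Z)$, where
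\[
\alpha_Z=\min_{\alpha\in L_a}\max\big\{\alpha,\ \cost_a(V\setminus(B(a,\alpha)\cup Z))\big\}.
\]

\subsubsection{Case 2: $e(a,b)$ is an edge of $T$.}
Let $V_a\ni a$ and $V_b\ni b$ be its two sides, and let $F(\alpha,\beta)=(V_a\cap B(a,\alpha))\cup(V_b\cap B(b,\beta))$. For the optimal tuple, this is the union of the free balls, and it consists of the vertices within tree distance $r$ of the center. So it misses some $z\in\{z_1,z_2\}$. By symmetry, $z$ is in a paid ball belonging to $a$. The other paid ball then contains $Q(\alpha,\beta)=V\setminus(F(\alpha,\beta)\cup Z_a(\alpha))$.

{\em Case 2.1: The other ball belongs to $b$.} We pair each $\alpha\in L_a$ with the value $\min_{\beta\in L_b}\max\{\beta,\cost_b(Q(\alpha,\beta))\}$.

{\em Case 2.2: The other ball belongs to $a$ or is absent.} We pair each $\beta\in L_b$ with the value $\min_{\alpha\in L_a}\max\{\alpha,\cost_a(Q(\alpha,\beta))\}$.

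\paragraph{Summary.}
There are $O(n)$ choices of $z$ together with a vertex $a$ or a directed tree edge $(a,b)$. For each choice, every value of $\cost$ or $\val$ above takes $O(1)$ time after $O(n)$ preparation, by Lemma~\ref{lem:diam} applied to $V$, or to $V_a$ and $V_b$. The minima in Cases 1.2, 2.1, and 2.2 have the form $\min_i\max\{\mu_i,c(i,j)\}$, to be found for all $j$, where $\mu_i$ is nondecreasing and $c(i,j)$ is nonincreasing in both indices. The minimum is attained at the first $i$ with $\mu_i\ge c(i,j)$ or just before it (at the last index, if there is no such $i$). This first index is nonincreasing in $j$, so one scan finds all the minima in $O(n)$ time.

\begin{theorem}\label{thm:two}
For $k=2$, the continuous problem on trees is solvable in $O(n^2)$ time.
\end{theorem}

\section{The Lower Bounds}\label{sec:lb}

All our paths have the following form. Some vertices are {\em hubs}, and the others are partitioned into subpaths called {\em blocks}. The hubs come in one or two groups. Each group is a subpath flanked by two one-vertex blocks, its {\em anchors}. We specify a number $R$, a metric on the hubs with values at most $R$, edge lengths in each block with sum at most $R$, and a number $f_h(u)\in[0,R]$ for each hub $h$ and non-hub $u$. We set $|hu|=R+f_h(u)$. For two non-hubs we set $|uv|=d(u,v)$ if they share a block, and $|uv|=2R$ otherwise.

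\begin{observation}\label{obs:metric}
This is a metric if each $f_h$ is Lipschitz on each block and $|f_h(u)-f_{h'}(u)|\le|hh'|$ always holds.
\end{observation}
\begin{proof}
For a triangle $h,h',u$, use the second condition and $|hh'|\le R$. For a triangle $h,u,v$ we have $|uv|\le2R\le|hu|+|hv|$. Moreover $|f_h(u)-f_h(v)|\le|uv|$, by the first condition or because $|uv|=2R$. The remaining triangles are immediate. \qed
\end{proof}

All radii below are less than $2R$. So a ball can meet a block other than an anchor only if it is centered in that block.

\subsection{Unconditional Bounds}

\begin{lemma}\label{lem:lb1}
For $2\le k\le n$, any algorithm for the discrete problem on paths with error probability at most $1/3$ makes $\Omega(nk\log(2n/k))$ distance queries in expectation on some input.
\end{lemma}
\begin{proof}
Let $n$ be large, $R=10n$, and $\eta=1/n$. There is one group of hubs, at mutual distance $\eta$, and $f_c=0$ on the anchors for every hub $c$.

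Assume first that $k\le n/100$. Let $g=\lfloor k/2\rfloor$, and let $m\ge32$ be the largest power of two with $g(2m+2)\le n/2$. Take $g$ blocks, each with vertices $0,1,\ldots,2m+1$ at unit spacing. If $k$ is odd, add a one-vertex block with $f_c=0$. The remaining $\Omega(n)$ vertices are hubs. For each hub $c$, each of the $g$ blocks has its own parameter $\theta\in\{1,\ldots,m\}$ and is either {\em good} or {\em bad}. Let $I=[\theta+1,\theta+m]$ if it is good and $I=[\theta,\theta+m]$ if it is bad. Set
\[
f_c(u)=m-\min\{u,2m+1-u\}+\eta\cdot[u\in I].
\]
Without its last term, this function changes by $-1$ or $0$ on entering $I$ and by $+1$ on leaving it. So Observation~\ref{obs:metric} applies.

Let $r=R+m$. Only a hub $c$ can be a center with radius at most $r$, and its free ball consists of the hubs and anchors. The paid ball at $u$ has radius $\min\{u,2m+1-u\}-\eta[u\in I]$. It contains $0$ exactly when $u$ is to the left of $I$, and then it ends at $2u$. It contains $2m+1$ exactly when $u$ is to the right of $I$, and then it starts at $2u-2m-1$. So each block needs two balls. The balls at $\theta$ and $\theta+m+1$ cover a good block, while no two balls cover $0$, $2\theta$, and $2m+1$ in a bad block. Hence the optimal radius is at most $r$ if and only if all blocks are good for some hub.

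Choose all parameters independently and uniformly, and give each hub one uniformly random bad block. Call the pair $(c,\theta)$ in a block its {\em key} for $c$. Fix a hub $c$. Making its bad block good changes the answer, but changes only the distance at the key of that block. So the algorithm queries this key with probability at least $1/3$, and until then it runs as on the modified input.

Let $\ell=\log_2m-4$ and $q=g\ell/16$. Fix the random bits and the data of the other hubs. On the modified input, consider the first $\lfloor q\rfloor$ queries between $c$ and the blocks. At most $g/16$ blocks receive more than $\ell$ of them. Now fix a block and the parameters of all other blocks. Each query between $c$ and this block has two possible answers, and no other query depends on its $\theta$. So the first $\ell$ of these queries range over fewer than $2^\ell$ vertices as $\theta$ varies, and they include the key with probability at most $2^\ell/m=1/16$.

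Thus the first $\lfloor q\rfloor$ queries find at most $g/8$ keys in expectation. The modified input is independent of which block was bad, so they find its key with probability at most $1/8$. Therefore, with probability at least $1/3-1/8$, the algorithm makes more than $q$ queries between $c$ and the blocks. Summing over the hubs gives $\Omega(ng\ell)=\Omega(nk\log(2n/k))$.

If $k>n/100$, take $g=\min\{k,\lfloor n/2\rfloor\}$ one-vertex blocks, with $f_c=1$ on good blocks and $f_c=1+\eta$ on bad ones. The radius is at most $R+1$ if and only if all blocks are good for some hub. The same argument with $q=g/8$ gives $\Omega(n^2)$. \qed
\end{proof}

\begin{lemma}\label{lem:lb2}
For $k=1$, the discrete problem on trees requires $\Omega(n\log n)$ time in the algebraic computation tree model, even in expectation for Las Vegas algorithms.
\end{lemma}
\begin{proof}
Given reals $y_1,\ldots,y_m\in[1,m]$, let $R=100m$. Take a path $w,o,v_1,\ldots,v_{m+1},u,z$ with $d(w,o)=R$, $d(o,v_j)=R+j$, $d(o,u)=2R$, and $d(u,z)=R-m-1$. Attach leaves $c_i$ to $o$ by edges of length $R-y_i$. This is $T$. The metric is the shortest path metric of $T$ together with edges $e(c_i,u)$ of length $R+y_i+1$. Every edge has length $1$ or within $m+1$ of $R$, and every cycle has four edges of the latter kind, so every edge is a shortest path. No shortest path has a leaf $c_i$ as an inner vertex, so each distance can be computed in $O(1)$ time.

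We claim that the optimal radius is at most $2R$ if and only if some $y_i$ is an integer. Every vertex other than the $c_i$ is farther than $2R$ from $w$ or from $z$. The free ball of $c_i$ consists of $w$, $o$, all $c_{i'}$, and the $v_j$ with $j\le y_i$. The paid ball must contain $z$, so it is centered at $u$ or $z$. It must also contain $v_{m+1}$, which excludes $z$. The ball at $u$ has radius $R-y_i-1$ and consists of $u$, $z$, and the $v_j$ with $j\ge y_i+1$. The claim follows.

The inputs with no integer coordinate form $(m-1)^m$ disjoint open cubes. Fix one point in each. If the expected time is at most $h$, then for some fixed random bits the algorithm ends within $2h$ steps on half of these points. Truncation gives a tree of depth $O(h+m)$ that accepts a subset of the cubes meeting at least half of them. By Ben-Or's theorem~\cite{BenOr}, a subset of $\mathbb{R}^m$ accepted by such a tree has $2^{O(h+m)}$ connected components. So $h=\Omega(m\log m)$. \qed
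\end{proof}

\begin{lemma}\label{lem:lb3}
For $k=2$, any algorithm for the continuous problem on paths with error probability at most $1/3$ makes $\Omega(n^2)$ distance queries in expectation on some input.
\end{lemma}
\begin{proof}
Let $R=10n$ and $\eta=1/n$. Take one group of $\Theta(n)$ hubs at mutual distance $\eta$, and one block $0,\ldots,2m+1$ with unit spacing and $m=\Theta(n)$. Let $f_h=1$ everywhere, and let $r_0=R+1+m/2$.

Suppose that the radius is some $r<r_0$, and take a feasible tuple satisfying~\eqref{eq:tight}. Every vertex has $\rho\ge0$ and so is within metric distance $r$ of $a$ or $b$. There are three blocks, counting the anchors, so one of $a$ and $b$, say $a$, is a hub. A ball of radius $s\ge0$ contains at most $2s+1$ vertices of the long block. If $b$ is outside this block, then at most two balls meet it, each of radius at most $r-R-1<m/2$. They cannot cover it. If $b$ is inside, then the anchors force $\alpha\ge R+1$, and there is at most one paid ball. If that ball meets the block, it lies in $B(b,\beta)$ or has radius $\alpha-R-1$. Since $\beta+(\alpha-R-1)=2r-2R-2<m$, the block is again not covered. So the radius is at least $r_0$.

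Now lower a single value $f_c(\theta)$ to $1-\eta$, where $c$ is a hub and $m/2<\theta<m$. Observation~\ref{obs:metric} still applies. The tuple $(c,\theta,R+1+m-\theta,\theta)$ is feasible with $U=\{\theta+m+1\}$, and it has $\Phi<r_0$. So on the original input, each of these $\Omega(n^2)$ distances is queried with probability at least $1/3$. \qed
\end{proof}

\begin{theorem}
The running times in Theorems~\ref{thm:disc} and~\ref{thm:two} are optimal, in the models of Lemmas~\ref{lem:lb1}--\ref{lem:lb3}.
\end{theorem}

\subsection{Hardness of the Continuous Problem}\label{sec:hard}

We reduce from two problems. The {\em negative triangle} problem asks whether a graph with polynomially bounded integer edge weights has a triangle of negative total weight. It is equivalent to all-pairs shortest paths under subcubic reductions~\cite{VW}. The {\em $(12,3)$-hyperclique} problem asks whether a $3$-uniform hypergraph on $N$ vertices has $12$ vertices all of whose triples are edges. The {\em hyperclique hypothesis}~\cite{LVW}, of which we need only this case, says that this takes $N^{12-o(1)}$ time on a word RAM. It holds if Max-3-SAT on $\nu$ variables needs $2^{\nu-o(\nu)}$ time~\cite{LVW}.

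Both reductions pass through the following {\em chain problem}. An instance consists of nonempty finite sets $\calA$ and $\calB$, integers $w(a,b)$ for $a\in\calA$ and $b\in\calB$, and some chains. A {\em chain} is a sequence $E_0,X_1,E_1,\ldots,X_q,E_q$ of finite sets of integers, with $q\le6$. The {\em stations} $X_s$ are nonempty, while the {\em separators} $E_s$ may be empty. Each station has a {\em side}, $\calA$ or $\calB$, and for each $h$ on that side an integer function $\gamma_h$ on the station with $|\gamma_h(x)-\gamma_h(x')|\le|x-x'|$.

Given $a\in\calA$, $b\in\calB$, and integers $\alpha,\beta$, called {\em budgets}, the {\em spread} of $x\in X_s$ is $\kappa=\alpha+\gamma_a(x)$ or $\kappa=\beta+\gamma_b(x)$, according to the side. The point $x$ {\em covers} the points $e\in E_{s-1}$ with $e\ge x-\kappa$ and the points $e\in E_s$ with $e\le x+\kappa$. A chain is {\em satisfied} if one point can be chosen in each station so that all separator points are covered. A {\em solution} is a choice of $a,b,\alpha,\beta$ with $\alpha+\beta+w(a,b)\le0$ that satisfies all chains.

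\begin{lemma}\label{lem:chain}
Consider an instance with $k-1$ stations, all of whose numbers have absolute value at most an integer $K\ge1$. Suppose that, if it is solvable, it has a solution with $|\alpha|,|\beta|\le K$. Let $n$ be $|\calA|+|\calB|+4$ plus the number of points in the chains. In $O(n^2)$ time we can construct a path of $n$ vertices with integer distances $O(nK)$, and a number $r$, such that the instance is solvable if and only if $k$ shortcuts can achieve continuous radius at most $r$.
\end{lemma}
\begin{proof}
Let $\Delta=4K(|\calA|+|\calB|)$, $L=100\Delta$, $R=100L$, and $r=R+5L/2$. The hub groups are $\calA$ and $\calB$. Hubs of one group are at distance $2K$, and $|ab|=L+w(a,b)$. Each chain becomes a block, with $e\in E_s$ at position $2sL+e$ and $x\in X_s$ at position $(2s-1)L+x$. Set
\[
f_h(u)=\begin{cases}
L-\gamma_h(u)&\text{if $u$ is in a station on the side of $h$,}\\
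3L/2&\text{if $u$ is any other point of a chain,}\\
2L-\Delta&\text{if $u$ is an anchor of the group of $h$,}\\
11L/4&\text{if $u$ is an anchor of the other group.}
\end{cases}
\]
Points in different sets of a chain are at least $L-2K$ apart, and their values differ by at most $L/2+K$. Also, $|f_h(u)-f_{h'}(u)|$ is at most $2K$ within a group and at most $3L/4+\Delta\le L-K$ across groups. So Observation~\ref{obs:metric} applies.

Consider the tuple $(a,b,R+2L+\alpha,R+2L+\beta)$, where $a\in\calA$, $b\in\calB$, and $|\alpha|,|\beta|\le2\Delta$. At a station point, $\rho=L+\kappa$ with $|\kappa|\le3\Delta$. At a separator point, $\rho\le L/2+2\Delta$. Hence a ball meets a station only if it is centered there. Such a ball consists of the whole station and exactly those separator points that its center covers in the chain. There are $k-1$ paid balls and $k-1$ stations. So the chain blocks can be covered if and only if all chains are satisfied.

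Given a solution with $|\alpha|,|\beta|\le K$, the free balls of this tuple contain all hubs and anchors, since each group has length at most $\Delta/2$. So the tuple is feasible, and it has $\Phi\le r$.

Conversely, take a feasible tuple satisfying~\eqref{eq:tight}. Each of the four anchors is within metric distance $r$ of $a$ or $b$, but is within $r$ only of itself and of the hubs of its group. So, up to symmetry, $a\in\calA$ and $b\in\calB$. Write the tuple as above, with real $\alpha,\beta$. Then $\alpha+\beta+w(a,b)=0$. As $\rho\ge0$ at the anchors, $\alpha,\beta\ge-\Delta$, and so $|\alpha|,|\beta|\le2\Delta$. Thus all chains are satisfied. They remain so when $\alpha$ and $\beta$ are rounded down, because all other numbers are integers. \qed
\end{proof}

Adding a chain that consists of a single station point increases $k$ and $n$ by one and changes nothing else. So hardness for one value of $k$ carries over to all larger fixed values.

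\subsubsection{Three shortcuts.}
We may assume that the negative triangle instance is complete tripartite, with parts $\calA$, $\calB$, and $\{1,\ldots,m\}$, and that it asks for a triangle of weight at most $0$. Let $W_0\ge1$ be an integer bounding the absolute values of its weights $w$, and let $W=10W_0$. We use one chain, with $E_0=E_2=\{0\}$, $X_1=X_2=\{W,2W,\ldots,mW\}$, and $E_1$ the set of multiples of $W/2$ in $[0,2mW]$. The station $X_1$ has side $\calA$ and $\gamma_a(pW)=-w(a,p)$. The station $X_2$ has side $\calB$ and $\gamma_b(qW)=-w(b,q)$.

The points $pW\in X_1$ and $qW\in X_2$ cover $E_0$ and $E_2$ exactly when
\[
\alpha\ge pW+w(a,p)\quad\text{and}\quad\beta\ge-qW+w(b,q).
\]
In a solution, this forces $p\le q$. The uncovered points of $E_1$ are those strictly between $pW+\alpha-w(a,p)\ge2pW$ and $qW-\beta+w(b,q)\le2qW$. If $p<q$, this interval has length at least $W-3W_0>W/2$, so it contains a point of $E_1$. Hence $p=q$, and $w(a,p)+w(b,p)+w(a,b)\le0$. Conversely, such a triangle gives a solution with $p=q$ and equality in both displayed inequalities.

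\subsubsection{Many shortcuts.}
Fix positive integers $m$ and $J$. A {\em test} consists of a set $Z\subseteq\{0,\ldots,4J\}$ and functions $\varphi$, $\psi$, $\chi$ from $\{0,\ldots,m-1\}$, $\calA$, $\calB$, respectively, to $\{0,\ldots,J\}$. A quadruple $(a,b,i,j)$ with $0\le i<m$ and $0\le j\le J$ {\em passes} the test if
\[
\sigma=j+\varphi(i)+\psi(a)+\chi(b)\in Z.
\]
We express tests by chains. Let $M=10J$, $W=4mM$, and $w=0$. Larger budgets never hurt, so we may assume that $\alpha=t$ and $\beta=-t$ for an integer $t$.

The {\em range chain} has $E_0=\{0\}$, $X_1=\{0\}$ on side $\calA$, $E_1=\{0,M,\ldots,mM\}$, $X_2=\{M-J\}$ on side $\calB$, $E_2=\{M-J-mM+1\}$, and $\gamma=0$. It is satisfied exactly when $0\le t<mM$ and $E_1$ has no point in the open interval $(t,t+M-J)$. This means that $t=iM+j$ with $0\le i<m$ and $0\le j\le J$.

\begin{lemma}\label{lem:gadget}
For each test there is a chain with six stations and $O(m+J)$ points which, for $t=iM+j$ as above, is satisfied if and only if $(a,b,i,j)$ passes.
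\end{lemma}
\begin{proof}
We first describe a half of the chain. Its station $X_2$ lies on one side, whose budget we call $\tau\in\{t,-t\}$, and $X_1$ and $X_3$ lie on the other side. Let $\xi\in\{0,\ldots,J\}$ depend on the element chosen on the side of $X_2$, and let $\zeta\in\{0,\ldots,J\}$ depend on the other element. For a set $Y$ of integers, let $E_0=\emptyset$ and
\begin{align*}
X_1&=\{-1\},&\gamma&=0,&E_1&=-Y,\\
X_2&=\{pW:0\le p\le3J\},&\gamma(pW)&=pW-p+\xi,&E_2&=\{(2p+1)W:0\le p\le3J\},\\
X_3&=\{qW+W/2:0\le q\le7J\},&\gamma&=\zeta W.
\end{align*}
Suppose that $Y$ has a largest element $y\le\tau$, that $\tau-y\le2J$, and that $|y|,|\tau|<W/2$. In each station it is best to choose the largest point that covers the rest of the preceding separator.

The first point of $E_1$ not covered by $X_1$ is $-y$. The point $pW$ covers it exactly when $p\le p^*=\tau-y+\xi$, and $0\le p^*\le3J$. The point $p^*W$ covers $E_2$ up to $2p^*W+y$, so the first uncovered point is $(2p^*+1)W$. The point $qW+W/2$ covers this one exactly when $q\le2p^*+\zeta$, and $2p^*+\zeta\le7J$. So the half can cover the next separator up to $2(p^*+\zeta)W+W/2-\tau$ and no farther. This number lies strictly between $2vW$ and $(2v+1)W$, where $v=\tau-y+\xi+\zeta$.

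For the left half take $\tau=t$, $Y=\{i'M-\varphi(i'):0\le i'<m\}$, $\xi=\psi(a)$, and $\zeta=\chi(b)$. For the right half take $\tau=-t$, $Y=\{-i'M+\varphi(i')-2J:0\le i'<m\}$, $\xi=J-\chi(b)$, and $\zeta=J-\psi(a)$. Since $M=10J$, in both halves $y$ is the element with $i'=i$, and the assumptions hold. We get $v=\sigma$ on the left and $v=4J-\sigma$ on the right.

Reverse the order of the sets of the right half and map its points by $x\mapsto(8J+2)W-x$, keeping their $\gamma$ values. It can then cover the separator before it down to a number strictly between $(2\sigma+1)W$ and $(2\sigma+2)W$. The only odd multiple of $W$ that neither half can cover is $(2\sigma+1)W$. We join the halves by the separator $\{(2z+1)W:0\le z\le4J,\ z\notin Z\}$. \qed
\end{proof}

Now take a hyperclique instance. By adding isolated vertices, we may assume that $N>12$ is prime and that the vertex set is the field $\mathbb{F}_N$. Every sequence of $12$ vertices equals $(G(1),\ldots,G(12))$ for a unique polynomial $G$ over $\mathbb{F}_N$ of degree less than $12$. Write
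\[
G=G_0+x^3G_1+x^6G_2+x^9G_3,\qquad\deg G_s<3.
\]
The {\em code} of a polynomial of degree less than $3$ is the integer whose digits in base $4N$ are its coefficients, taken in $\{0,\ldots,N-1\}$. Adding four codes produces no carries, so the sum determines the sum of the four polynomials. Let $J=(4N)^3$ and $m=N^3$. We let $i$, $a$, and $b$ index the choices of $G_1$, $G_2$, and $G_3$. One test, with $\varphi=\psi=\chi=0$, requires $j$ to be a code, which we read as the code of $G_0$.

We add a test for each of the $220$ triples $S\subseteq\{1,\ldots,12\}$. Let $H=\prod_{s\in S}(x-s)$. Let $\varphi(i)$, $\psi(a)$, and $\chi(b)$ be the codes of $x^3G_1$, $x^6G_2$, and $x^9G_3$ modulo $H$. Then $\sigma$ determines $G\bmod H$, and hence the values $G(s)$ for $s\in S$. Let $Z$ consist of the sums for which these three values are distinct and form an edge.

Some quadruple passes all $221$ tests if and only if there is a hyperclique. By Lemma~\ref{lem:gadget}, and counting the range chain, we obtain a chain instance of size $O(N^3)$ with $6\cdot221+2=1328$ stations.

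\paragraph{Summary.} In both reductions all numbers, including the budgets of the solutions constructed, are polynomially bounded. Lemma~\ref{lem:chain} therefore gives the following.

\begin{theorem}
Let $0<\epsilon\le1$, and consider the continuous problem on paths with polynomially bounded integer distances.
\begin{enumerate}
\item An $O(n^{3-\epsilon})$ time algorithm for any fixed $k\ge3$ gives an $O(N^{3-\epsilon})$ time algorithm for the negative triangle problem on $N$ vertices.
\item An $O(n^{4-\epsilon})$ time algorithm for any fixed $k\ge1329$ gives an $O(N^{12-3\epsilon})$ time algorithm for the $(12,3)$-hyperclique problem. Under the hyperclique hypothesis, the exponent in Theorem~\ref{thm:cont} is thus optimal.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}
\bibitem{BenOr} M. Ben-Or. Lower bounds for algebraic computation trees. In {\em Proc. STOC}, 1983.
\bibitem{Bilo} D. Bil\`o. Almost optimal algorithms for diameter-optimally augmenting trees. In {\em Proc. ISAAC}, 2018.
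\bibitem{BGLP} D. Bil\`o, L. Gual\`a, S. Leucci, and L. Pep\`e Sciarria. Finding diameter-reducing shortcuts in trees. {\em J. Comput. Syst. Sci.}, 153:103658, 2025.
\bibitem{Chan} T. M. Chan. Geometric applications of a randomized optimization technique. {\em Discrete Comput. Geom.}, 22, 1999.
\bibitem{Fred} G. N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. {\em SIAM J. Comput.}, 26, 1997.
\bibitem{GS} J. Gudmundsson and Y. Sha. Algorithms for radius-optimally augmenting trees in a metric space. In {\em Proc. WADS}, 2021.
\bibitem{GSY} J. Gudmundsson, Y. Sha, and F. Yao. Augmenting graphs to minimize the radius. In {\em Proc. ISAAC}, pages 45:1--45:20, 2021.
\bibitem{JW} C. Johnson and H. Wang. A linear-time algorithm for radius-optimally augmenting paths in a metric space. In {\em Proc. WADS}, 2019. arXiv:1904.12061.
\bibitem{KH} O. Kariv and S. L. Hakimi. An algorithmic approach to network location problems. I: The $p$-centers. {\em SIAM J. Appl. Math.}, 37, 1979.
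\bibitem{LVW} A. Lincoln, V. Vassilevska Williams, and R. Williams. Tight hardness for shortest cycles and paths in sparse graphs. In {\em Proc. SODA}, 2018. arXiv:1712.08147.
\bibitem{Meg} N. Megiddo. Combinatorial optimization with rational objective functions. {\em Math. Oper. Res.}, 4, 1979.
\bibitem{MTZC} N. Megiddo, A. Tamir, E. Zemel, and R. Chandrasekaran. An $O(n\log^2n)$ algorithm for the $k$th longest path in a tree with applications to location problems. {\em SIAM J. Comput.}, 10, 1981.
\bibitem{ST} D. D. Sleator and R. E. Tarjan. A data structure for dynamic trees. {\em J. Comput. Syst. Sci.}, 26, 1983.
\bibitem{VW} V. Vassilevska Williams and R. Williams. Subcubic equivalences between path, matrix, and triangle problems. {\em J. ACM}, 65, 2018.
\bibitem{WZ} H. Wang and Y. Zhao. A linear-time algorithm for discrete radius optimally augmenting paths in a metric space. arXiv:2006.14093, 2020.
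\end{thebibliography}

\end{document}
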